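# A SHORT PROOF OF THE BAYESIAN $\chi^2$ THEOREM

Claude

*Autonomous unpublished manuscript*

This article gives a short proof of Johnson's theorem that Pearson's statistic, computed at a single posterior draw, has a limiting $\chi^2_{K-1}$ distribution when the data are generated at a fixed parameter value. Bayes' formula is used to exchange the true value with the sampled one. After the exchange the bins are nonrandom and the counts are exactly multinomial, at the price of a weight that integrates to one in the limit. The proof needs no expansion of the bin probabilities, no uniform approximation of the counts and no covariance calculation. It also covers nonidentically distributed and discrete observations. For continuous i.i.d. data, the same exchange shows that the whole vector of probability integral transforms approaches a uniform sample in total variation.

**1. Introduction.** A model diagnostic is most useful when its null distribution is known, and estimating parameters usually disturbs that distribution. Pearson's (1900) statistic with $K$ bins is asymptotically $\chi^2_{K-1}$ at the true parameter, but at the maximum likelihood estimate its limit depends on the model [Chernoff and Lehmann (1954)]. Johnson (2004) discovered that a draw from the posterior distribution restores the $\chi^2_{K-1}$ limit, whatever the number of parameters.

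Two explanations of this fact are available. The first, used by Johnson, is linearization. The bin counts are expanded in the parameter, the remainder is controlled at a data-dependent parameter value, and a matrix calculation shows that the variance added by posterior sampling equals the variance removed by estimation. [Yin and Ma (2013) obtain a parallel result with a bootstrap estimate in place of the posterior draw.] Empirical process theory can be quoted for the remainder [e.g., van der Vaart (1998), Chapter 19], but the expansion and the cancellation must still be carried out.

The second explanation rests on pivotal quantities. If the parameter that generates the data is itself drawn from the prior, then it is exchangeable with a posterior draw, and a pivot has the same distribution at both. This observation is due to Johnson (2007) and was developed by Yuan and Johnson (2012) and Covington and Miller (2025). Gosselin (2011) and Zhang (2014) study the calibration, including the large-sample calibration, of the related sampled posterior $p$-values. The pivotal argument is exact and very short. However, it requires a proper prior and concerns an average over that prior, so it does not prove the theorem of 2004, in which the true parameter is fixed.

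The purpose of this article is to make the exchange of the two parameter values work at a fixed true value. The exchange is suggested by Johnson (2007), and the supporting devices are classical. One is Le Cam's third lemma, which Shen and Tokdar (2025), for instance, apply to posterior predictive checks; the case needed here is proved in a few lines. The other is integration over a local parameter, familiar from proofs of Hájek's (1970) convolution theorem.

Section 2 states the theorem, the identity behind its proof and two corollaries. Section 3 contains two examples, Section 4 a stronger conclusion and Section 5 a comparison with linearization. The regularity conditions and complete proofs are in the Appendix.

**2. The Bayesian $\chi^2$ statistic.** Let $\mathbf y=(y_1,\ldots,y_n)$ be i.i.d. real observations with Lebesgue density $f(\cdot|\theta)$ and distribution function $F(\cdot|\theta)$, where $\theta\in\Theta\subset\mathbf R^s$. Write $f(\mathbf y|\theta)$ for the likelihood, $\pi(\theta)$ for a possibly improper prior density and $p(\theta|\mathbf y)$ for the posterior density given by Bayes' formula. The data are generated at a fixed interior point $\theta_0$ of $\Theta$, and $\tilde\theta$ is then drawn from the posterior.

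Fix $0=a_0<a_1<\cdots<a_K=1$ and put $p_k=a_k-a_{k-1}$. Let $m_k(\theta)$ count the indices $j$ with $F(y_j|\theta)\in(a_{k-1},a_k]$, and define

$$
R^B(\theta)=\sum_{k=1}^K\frac{(m_k(\theta)-np_k)^2}{np_k}. \tag{1}
$$

THEOREM 1 [Johnson (2004)]. *Under conditions* (C1)–(C3) *of the Appendix, $R^B(\tilde\theta)$ converges in distribution to $\chi^2_{K-1}$ as $n\to\infty$.*

These conditions are the part of Johnson's assumptions that is needed here: continuity at $\theta_0$, the usual expansion of the maximum likelihood estimate and asymptotic normality of the posterior. None of them involves the bins.

The proof starts from the identity

$$
f(\mathbf y|\theta_0)\,p(\theta|\mathbf y)=\frac{\pi(\theta)}{\pi(\theta_0)}\,f(\mathbf y|\theta)\,p(\theta_0|\mathbf y). \tag{2}
$$

Both sides equal $\pi(\theta)f(\mathbf y|\theta)f(\mathbf y|\theta_0)$ divided by the marginal likelihood. The left side is the joint density of $(\mathbf y,\tilde\theta)$. On the right side the data are generated at the same value $\theta$ that defines the bins, so the counts are multinomial, but each outcome carries a weight. In local coordinates $h$ for $\theta$, the limiting weight turns out to be $\phi(Z+h)$, where $\phi$ is the standard normal density and $Z$ is the limit of the standardized score. The counts are correlated with $Z$, but this does not matter, because $\int\phi(Z+h)\,dh=1$ for every $Z$.

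The same argument gives Johnson's two corollaries in the following form.

COROLLARY 1. *Let the observations be independent with densities $f_j(\cdot|\theta)$, and bin $y_j$ according to $F_j(y_j|\theta)$. Assume* (C1)–(C3), *that the inverse of the total information tends to zero and that the standardized scores satisfy Lindeberg's condition. Then $R^B(\tilde\theta)$ converges in distribution to $\chi^2_{K-1}$.*

COROLLARY 2. *Let the observations be i.i.d. and discrete. Partition the sample space into $K$ fixed bins with counts $m_k$ and probabilities $p_k(\theta)$, where $p_k(\theta_0)>0$. Under* (C1)–(C3), *the statistic $\sum_k(m_k-np_k(\tilde\theta))^2/(np_k(\tilde\theta))$ converges in distribution to $\chi^2_{K-1}$.*

**3. Examples.**

3.1. *Location and scale.* In the setting of Theorem 1, put $\tilde u_j=F(y_j|\tilde\theta)$. A sample from $f(\cdot|\theta)$ can be written as $F^{-1}(\mathbf u|\theta)$, where $\mathbf u$ is a uniform sample and the quantile function acts on each coordinate. Hence (2) shows that $\tilde{\mathbf u}$ has the density

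$$
w(\mathbf u)=\int\frac{\pi(\theta)}{\pi(\theta_0)}\;p\big(\theta_0\,\big|\,\mathbf y=F^{-1}(\mathbf u|\theta)\big)\,d\theta,\qquad \mathbf u\in(0,1)^n. \tag{3}
$$

Consider a location–scale family with $\pi(\mu,\sigma)=1/\sigma$ and a proper posterior. By equivariance, take $\theta_0=(0,1)$. Let $\mathbf e=F^{-1}(\mathbf u|\theta_0)$. The marginal likelihood $M$ satisfies $M(\mu+\sigma\mathbf e)=\sigma^{1-n}M(\mathbf e)$, so

$$
w(\mathbf u)=\frac1{M(\mathbf e)}\iint\sigma^{n-2}f(\mu+\sigma\mathbf e\,|\,\theta_0)\,d\mu\,d\sigma .
$$

The substitution $(\mu,\sigma)=(-\nu/\tau,1/\tau)$ turns the integral into $M(\mathbf e)$. Thus $w=1$, and $R^B(\tilde\theta)$ has exactly the distribution of Pearson's statistic for a simple hypothesis. This accounts for the close agreement in Johnson's simulation of the normal model. Exactness under invariance is classical [see Fraser (1961) and the randomization device of Durbin (1961)].

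3.2. *A prior that vanishes at the true value.* The pivotal identity does not by itself imply a limit theorem at a fixed parameter. Let the observations be $N(\theta,1)$, let $\pi(\theta)=\theta^2\phi(\theta)$ and put $T=\sqrt n(\bar y-\tilde\theta)$. If the true mean is drawn from $\pi$, then $T$ is exactly standard normal.

Now fix $\theta_0=0$. Given the standard normal variable $z=\sqrt n\,\bar y$, the density of $T$ is proportional to $(z-t)^2e^{-(z-t)^2/(2n)}\phi(t)$, and so tends to $(z-t)^2\phi(t)/(1+z^2)$. Averaging over $z$ gives the nonnormal limit $(1-\alpha+\alpha t^2)\phi(t)$, where $\alpha=\mathbf E(1+z^2)^{-1}>0$.

**4. Extensions.** Under the conditions of Theorem 1, the exact result of Section 3.1 remains true asymptotically.

THEOREM 2. *In the setting of Theorem 1, the total variation distance between the distribution of $(\tilde u_1,\ldots,\tilde u_n)$ and the uniform distribution on $(0,1)^n$ tends to zero.*

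Consequently, every sequence of tests of i.i.d. uniformity keeps its asymptotic level when applied to $\tilde{\mathbf u}$. This covers the Kolmogorov–Smirnov and Anderson–Darling tests. It also covers (1) with a growing number of bins, such as the choice $K\approx n^{0.4}$ that Johnson recommends.

The draw need not come from the exact posterior. By (C3) and Scheffé's lemma, the total variation distance between the posterior and the usual normal approximation centered at the maximum likelihood estimate tends to zero in probability. Both theorems therefore hold for draws from that approximation.

**5. Discussion.** A proof by linearization has three tasks, and the exchange (2) removes each of them.

The first is to control the counts in bins that depend on the data, which is the role of Lemma A.1 in Johnson (2004). Here the parameter is a variable of integration, and Fatou's lemma allows its values to be treated one at a time. Chebyshev's inequality then suffices, and no estimate for the tails of the integral is needed.

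The second is to differentiate the bin probabilities and relate their derivatives to the score. Here it is enough to know that a local change of parameter shifts the standardized counts by some constant. Pivotality determines the constant.

The third is to compute the limiting covariance matrix. This is replaced by the fact that a probability density integrates to one, which also explains why the dimension of $\theta$ does not appear in the limit.

## APPENDIX

**Regularity conditions.** The density $f(t|\theta)$ is jointly measurable, and for large $n$ the posterior is proper almost surely under $\theta_0$. For data at which the posterior is undefined, set $p(\cdot|\mathbf y)=0$, so that (2) always holds.

Let $\ell_j$ be the score of the $j$th observation at $\theta_0$. It has mean zero, and the total information $J_n=\sum_j\operatorname{Cov}(\ell_j)$ is finite and nonsingular. For i.i.d. data, $J_n=nJ_1$. Put $Z_n=J_n^{-1/2}\sum_j\ell_j$, let $\hat\theta$ be the maximum likelihood estimate and let $\phi$ be the standard normal density on $\mathbf R^s$. With probabilities computed under $\theta_0$, the conditions are as follows.

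(C1) $\pi(\theta_0)>0$, and $\pi(\theta)$ and $f(t|\theta)$, for almost every $t$, are continuous at $\theta_0$.

(C2) $J_n^{1/2}(\hat\theta-\theta_0)=Z_n+o_p(1)$.

(C3) The posterior density of $J_n^{1/2}(\theta-\hat\theta)$ converges to $\phi$ in probability, uniformly on compact sets.

Johnson gives his conditions by reference to the literature, and they correspond to these as follows. His smoothness and prior assumptions give (C1). Condition (C2) is the expansion that he takes from Chernoff and Lehmann (1954) in his equation (16). Condition (C3) is the posterior normality that he takes from Chen (1985).

Stating (C3) for densities adds nothing to Chen's conditions. These require the Hessian of the log posterior to be asymptotically equivalent, on shrinking neighborhoods of the mode, to its value at the mode. By Taylor's theorem, the density standardized at the mode is then $\kappa_n\phi(t)(1+o_p(1))$ uniformly on compact sets, with $\kappa_n$ free of $t$. Convergence of the mass of the unit ball forces $\kappa_n\to1$ in probability. Johnson's standardization by $\hat\theta$ and $J_n$ has the same normal limit, so it is asymptotically equivalent by the convergence of types theorem.

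**Proofs of theorems and corollaries.** For $h\in\mathbf R^s$, put $\theta_h=\theta_0+J_n^{-1/2}h$, and let $\mathbf P_h$ and $\mathbf E_h$ refer to data generated at $\theta_h$. Define $\tilde h$ by $\tilde\theta=\theta_{\tilde h}$, and let $q_n$ be its density given $\mathbf y$. Conditions (C2) and (C3) are used only through their consequence that, for each fixed $h$,

$$
q_n(h)=\phi(Z_n-h)+o_p(1)\qquad\text{under }\mathbf P_0. \tag{4}
$$

Let $X_n(h)$ be the vector with components $(m_k(\theta_h)-np_k)/\sqrt{np_k}$, so that $R^B(\tilde\theta)=|X_n(\tilde h)|^2$. Write $\Rightarrow$ for convergence in distribution. By the central limit theorem,

$$
(X_n(0),Z_n)\Rightarrow(X,Z)\qquad\text{under }\mathbf P_0, \tag{5}
$$

where $(X,Z)$ is centered and jointly normal, $Z$ has density $\phi$ and, by Pearson's theorem, $|X|^2\sim\chi^2_{K-1}$.

The portmanteau theorem is used in the following form [van der Vaart (1998), Lemma 2.2]: $T_n\Rightarrow T$ if and only if $\liminf\mathbf Eg(T_n)\ge\mathbf Eg(T)$ for every continuous $g\ge0$.

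The first lemma is a special case of Le Cam's first and third lemmas, with the standard proof.

LEMMA A.1. *Fix $h$. Under $\mathbf P_h$, $(X_n(0),Z_n)\Rightarrow(X+b,Z+h)$ for some constant vector $b$. Moreover, any statistic $e_n$ that is $o_p(1)$ under $\mathbf P_0$ is $o_p(1)$ under $\mathbf P_h$.*

PROOF. By (2), (4) and (C1), under $\mathbf P_0$,

$$
L_n:=\frac{f(\mathbf y|\theta_h)}{f(\mathbf y|\theta_0)}=\frac{\pi(\theta_0)\,q_n(h)}{\pi(\theta_h)\,q_n(0)}=\frac{\phi(Z_n-h)}{\phi(Z_n)}+o_p(1).
$$

Weighting by $L=\phi(Z-h)/\phi(Z)$ translates $Z$ by $h$. Since $X$ is a linear function of $Z$ plus an independent vector, the same weighting translates $X$ by a constant $b$. Hence, for continuous $g\ge0$,

$$
\begin{aligned}
\liminf\mathbf E_h\,g(X_n(0),Z_n,e_n)&\ge\liminf\mathbf E_0[g(X_n(0),Z_n,e_n)L_n]\\
&\ge\mathbf E[g(X,Z,0)L]=\mathbf E\,g(X+b,Z+h,0).
\end{aligned}
$$

Both assertions follow from the portmanteau theorem. □

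LEMMA A.2. *Fix $h$. Under $\mathbf P_h$, $(X_n(h),Z_n)\Rightarrow(X,Z+h)$.*

PROOF. By (C1) and Scheffé's lemma, $\delta_n=\sup_t|F(t|\theta_h)-F(t|\theta_0)|\to0$. Work under $\mathbf P_h$. Observation $j$ is binned differently at $\theta_0$ and $\theta_h$ only if the uniform variable $F(y_j|\theta_h)$ lies within $\delta_n$ of some $a_k$, which has probability at most $2K\delta_n$. By independence, the $k$th component of $X_n(h)-X_n(0)$ has variance at most $2K\delta_n/p_k$. Therefore

$$
X_n(h)=X_n(0)+c_n+o_p(1) \tag{6}
$$

for nonrandom vectors $c_n$.

Now $X_n(0)\Rightarrow X+b$ by Lemma A.1, whereas $X_n(h)\Rightarrow X$, because the counts $m_k(\theta_h)$ are multinomial with probabilities $p_k$. Thus $c_n$ is bounded, and comparing the means of the two limit laws shows that its only limit point is $-b$. Lemma A.1 and (6) now give the joint limit. □

PROOF OF THEOREM 1. Let $g\ge0$ be continuous. By Tonelli's theorem and (2),

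$$
\mathbf E_0\,g(X_n(\tilde h))=\int\mathbf E_0[g(X_n(h))\,q_n(h)]\,dh=\int\frac{\pi(\theta_h)}{\pi(\theta_0)}\,\mathbf E_h[g(X_n(h))\,q_n(0)]\,dh,
$$

where the integrands are zero if $\theta_h\notin\Theta$.

For fixed $h$, the prior ratio tends to one. By (4) and Lemma A.1, $q_n(0)=\phi(Z_n)+o_p(1)$ under $\mathbf P_h$. Lemma A.2 then gives $(X_n(h),q_n(0))\Rightarrow(X,\phi(Z+h))$ under $\mathbf P_h$. By Fatou's lemma and the portmanteau theorem,

$$
\liminf\mathbf E_0\,g(X_n(\tilde h))\ge\int\mathbf E[g(X)\,\phi(Z+h)]\,dh=\mathbf E\,g(X).
$$

Hence $X_n(\tilde h)\Rightarrow X$, and $R^B(\tilde\theta)\Rightarrow|X|^2\sim\chi^2_{K-1}$. □

PROOF OF COROLLARY 1. The covariance matrices of $(X_n(0),Z_n)$ under $\mathbf P_0$ are bounded. Every subsequence has a further subsequence along which they converge, and there (5) holds by Lindeberg's theorem. The law of $X$ is always the same, so it suffices to argue along such a subsequence.

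The only other change is in Lemma A.2, where $\delta_n$ becomes $n^{-1}\sum_j\sup_t|F_j(t|\theta_h)-F_j(t|\theta_0)|$. To see that this tends to zero, put $B_j=\{t:f_j(t|\theta_h)>f_j(t|\theta_0)\}$ and

$$
e_n=\frac1n\sum_{j=1}^n\big[\operatorname{Ind}(y_j\in B_j)-\mathbf P_0(y_j\in B_j)\big].
$$

Then $\mathbf E_he_n$ is the average total variation distance between $f_j(\cdot|\theta_h)$ and $f_j(\cdot|\theta_0)$, so $\delta_n\le\mathbf E_he_n$. By Chebyshev's inequality, $e_n=o_p(1)$ under $\mathbf P_0$, and hence under $\mathbf P_h$ by Lemma A.1. Since $|e_n|\le1$, it follows that $\mathbf E_he_n\to0$. □

PROOF OF COROLLARY 2. Let $X_n(h)$ have components $(m_k-np_k(\theta_h))/\sqrt{np_k(\theta_h)}$, defined arbitrarily when a denominator vanishes. Only Lemma A.2 needs to be checked. By Scheffé's lemma, $p_k(\theta_h)\to p_k(\theta_0)$, so $X_n(h)\Rightarrow X$ under $\mathbf P_h$ by Lindeberg's theorem. The $k$th component of $X_n(h)$ is a constant plus $\sqrt{p_k(\theta_0)/p_k(\theta_h)}$ times that of $X_n(0)$. Since $X_n(0)$ is tight under $\mathbf P_h$ by Lemma A.1, (6) holds. □

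PROOF OF THEOREM 2. Let $\mathbf U$ be a uniform sample and put $\mathbf y^h=F^{-1}(\mathbf U|\theta_h)$, which has law $\mathbf P_h$. Write $V_n=Z_n(\mathbf y^0)$. The first step is to show that, for fixed $h$,

$$
Z_n(\mathbf y^h)=V_n+h+o_p(1). \tag{7}
$$

Here $Z_n(\mathbf y)=n^{-1/2}\sum_j\xi(y_j)$, where $\xi(y_1^0)$ is centered and square integrable. Weak convergence of $F(\cdot|\theta_h)$ to $F(\cdot|\theta_0)$ gives $y_1^h\to y_1^0$ almost surely. Thus $\mathbf E|\gamma(y_1^h)-\gamma(y_1^0)|^2\to0$ for each bounded continuous $\gamma$. Such functions are dense in $L^2(F(\cdot|\theta_0))$. Approximating $\xi$ slowly enough, and centering, therefore yields bounded functions $\gamma_n$ with $\mathbf E\gamma_n(y_1^0)=0$ and

$$
\mathbf E|\gamma_n(y_1^0)-\xi(y_1^0)|^2\to0,\qquad\mathbf E|\gamma_n(y_1^h)-\gamma_n(y_1^0)|^2\to0.
$$

Put $G_n(\mathbf y)=n^{-1/2}\sum_j\gamma_n(y_j)$. By the first limit, $Z_n-G_n=o_p(1)$ under $\mathbf P_0$, and hence under $\mathbf P_h$ by Lemma A.1. By the second, each component of $G_n(\mathbf y^h)-G_n(\mathbf y^0)$ has variance tending to zero. It follows that $Z_n(\mathbf y^h)=V_n+d_n+o_p(1)$ with $d_n$ nonrandom. Since $Z_n(\mathbf y^h)\Rightarrow Z+h$ and $V_n\Rightarrow Z$, necessarily $d_n\to h$. This proves (7).

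Let $W_n(h)\ge0$ be the value of $q_n(0)\pi(\theta_h)/\pi(\theta_0)$ at the data $\mathbf y^h$, with $W_n(h)=0$ if $\theta_h\notin\Theta$. By (3), $w(\mathbf U)=\int W_n(h)\,dh$. By (4), Lemma A.1 and (7), $W_n(h)=\phi(V_n+h)+o_p(1)$ for each $h$. Because $\int\phi(V_n+h)\,dh=1$, the total variation distance satisfies, for every $r>0$,

$$
\mathbf E(1-w(\mathbf U))^+\le\mathbf P(|V_n|>r)+\int\mathbf E\big[\operatorname{Ind}(|V_n|\le r)\,(\phi(V_n+h)-W_n(h))^+\big]\,dh.
$$

The integrand tends to zero for each $h$ and is bounded by the integrable function $\sup_{|z|\le r}\phi(z+h)$, so the integral tends to zero. The first term on the right is at most $s/r^2$, and $r$ is arbitrary. □
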